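\documentclass[prb,onecolumn,eqsecnum,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tV}{\tilde V}
\newcommand{\tO}{\tilde O}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Sharp lower bound for the ground state energy of a BEC in a
rotating honeycomb optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a condensate in a rotating honeycomb optical lattice in the
frustrated $XY$ approximation. For every sufficiently large integer
$n=p^2+pq+q^2$ we prove a lower bound for the energy at flux $f=1/n$
which is attained, and we find all states attaining it. Their vortices
form a perfect triangular lattice. This gives the exact ground state at
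infinitely many fluxes. Measured from the unfrustrated energy, the bound
exceeds the maximum eigenvalue bound by a factor of at least order
$\log n$. The proof uses the recently established optimality of the
triangular lattice for Gaussian pair energies.
\end{abstract}
\maketitle

\section{Introduction}

A condensate in a deep rotating optical lattice, like a Josephson
junction array in a magnetic field, is described by the uniformly
frustrated $XY$ model \cite{Polini,Kasamatsu}. The rotation sets the flux
$f$ per plaquette. The ground states are known mostly from trial states
and simulations \cite{TJ,Halsey,Shih,Franz}. Azizi \cite{Azizi} proved
$E/N\ge-\lambda_{\max}/2$, where $\lambda_{\max}$ is the largest
eigenvalue of the coupling matrix. This bound is attained only when a top
eigenvector has constant modulus.

On a honeycomb lattice at small flux one expects a triangular vortex
lattice whenever one fits; see the simulations of Franz and Teitel
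\cite{Franz}. Rigorous work on the discrete model gives asymptotic
expansions for a bounded number of vortices \cite{ADGP}. In the continuum,
the Cohn--Kumar conjecture \cite{CK} was recently proved in the plane
\cite{OAI}. It implies that the triangular lattice minimizes the Coulomb
energy \cite{PS,OAI}; equality on tori is characterized in
Ref.~\cite{MS}, and continuum condensates are treated in
Refs.~\cite{Cheng,VC}. These results do not decide the lattice problem.
Moving a vortex by one hexagon changes the Coulomb energy only by order
$f$, and the many-body corrections due to the cosine are not small on that
scale.

Here we obtain the sharp lower bound, with all cases of equality, for all
small commensurate fluxes. We know of no earlier determination of the
ground state of this model, on any two-dimensional periodic lattice, for
infinitely many fluxes.

\section{BEC in a rotating honeycomb lattice: frustrated $XY$ model}

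For uniform occupation, and in units of the coupling, the Hamiltonian is
\begin{equation}
H=-\sum_{\langle i,j\rangle}\cos(\theta_i-\theta_j+A_{ij}),
\end{equation}
where $A$ has circulation $2\pi f$ modulo $2\pi$ around each hexagon. The
hexagon centres form the lattice $\T=\mathbb Z+e^{i\pi/3}\mathbb Z$. We
work on the torus $\T/L\T$, which has $N=2L^2$ sites.

Each bond crosses one edge of $\T$. So the bond phases
$\theta_i-\theta_j+A_{ij}$, reduced to $[-\pi,\pi]$, form a \emph{flow}
$\phi(x,y)=-\phi(y,x)$ on $\T$. Write
$\dv\phi(x)=\sum_{y\sim x}\phi(x,y)$ and $Dh(x,y)=h(x)-h(y)$. Then
\begin{equation}\label{flow}
H=-\tfrac32N+\sum_eV(\phi_e),\qquad V=1-\cos,\qquad
\dv\phi=2\pi(m-f),
\end{equation}
with integer \emph{charges} $m(x)$. Every such flow occurs for some
boundary twist. A \emph{ground state} is a minimizer of (\ref{flow}) over
all these flows. Boundary conditions change $H$ only by a perimeter term,
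so they do not affect the limit of $E/N$.

\subsection{Green's functions}

Let $\kappa=1/\sqrt3$, and let $g_0$ be the potential kernel of $\T$,
with $\dv Dg_0=2\pi\delta_0$. It has a full expansion in powers of
$1/|x|$ with smooth angular coefficients \cite{FU}. The operator $\dv D$
is a combination of $\Delta$, $\Delta^2$ and derivatives of order at
least six. Hence a leading correction of degree $-1$, $-2$ or $-3$ would
be harmonic, and sixfold symmetry excludes it. With a suitable additive
constant, and reading $\log|0|$ as $0$,
\begin{equation}\label{g0}
g_0=-\kappa\log|x|+K(x),\qquad K=O(|x|^{-4}),\qquad DK=O(|x|^{-5}).
\end{equation}
The mean-zero solution of $\dv Dg_L=2\pi(\delta_0-L^{-2})$ on the torus
is
\begin{equation}\label{gL}
g_L=\kappa G_L+\sum_{\lambda\in L\T}K(\cdot+\lambda)+\text{const},
\end{equation}
where $G_L\sim-\log|x|$ is the continuum Green's function of the torus.
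To check this, apply $\dv D$. On harmonic functions it acts through
derivatives of order at least six, and these derivatives of $G_L$ are
absolutely convergent sums over images.

\subsection{Reduction to a convex energy}

\begin{lemma}\label{L1}
A ground state satisfies $|\phi_e|\le5/4$, and $\sin\phi=Dh$ for a
function $h$ with
\begin{equation}\label{two}
|h(x)-h(y)|\le\kappa\log|x-y|+C\qquad(x\ne y).
\end{equation}
\end{lemma}

\pf Stationarity makes $\sin\phi$ orthogonal to all divergence-free
flows, so $\sin\phi=Dh$. Add to $\phi$ the flow
$D[g_L(\cdot-y)-g_L(\cdot-x)]$. Minimality and $V''\le1$ give
$h(x)-h(y)\le g_L(0)-g_L(x-y)$, and (\ref{two}) follows from (\ref{gL}).

All $3L^2$ edges of the torus are equivalent, so by Foster's theorem each
has effective resistance $R=(L^2-1)/3L^2<1/3$. Thus there is a
divergence-free flow equal to $t$ on $e$ whose squares on the other edges
sum to $t^2R/(1-R)\le t^2/2$. Adding it gives
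\[
V(\phi_e+t)-V(\phi_e)-t\sin\phi_e+t^2/4\ge0 .
\]
Small $t$ excludes $|\phi_e|=\pi$. For $0\le\phi_e<\pi$, take $t=2s$ with
$s=\pi-\phi_e$, which gives $2\sin s\le s$. Since $\sin s/s$ decreases
and $2\sin\frac54>\pi-\frac54$, we get $\phi_e<5/4$. \epf

Define $\tV$ by $\tV(0)=\tV'(0)=0$ and
$\tV''(t)=\cos\min(|t|,\frac54)$. It is uniformly convex, satisfies
$V\le\tV\le t^2/2$, and equals $V$ on $[-\frac54,\frac54]$. By
Lemma~\ref{L1}, $V$ and $\tV$ have the same ground states and minimum
energy, and $|m|\le1$ for $0\le f\le\frac12$. Write the Legendre
transform as $\tV^*(j)=j^2/2+P(j)$. Then
\[
0\le P''(j)\le C\min(1,j^2),\qquad P'(j)=j^3/6+O(|j|^5).
\]

Let $n=p^2+pq+q^2$ with $p,q$ integers, and put $f=1/n$, $\ell=\sqrt n$.
The \emph{commensurate lattices} are $\Lambda=a\T$ with $a\in\T$,
$|a|=\ell$. Each has index $n$ and contains $n\T$. Set
\begin{equation}\label{en}
e_\Lambda=\min\Big\{\sum_{e\text{ in }\T/\Lambda}\tV(\phi_e):\
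\dv\phi=2\pi(\delta_0-1/n)\Big\},\qquad e_n=\min_\Lambda e_\Lambda .
\end{equation}
The first problem is strictly convex and involves a single vortex. Call
its minimizer $\phi_\Lambda$.

\begin{theorem}\label{T}
There is $n_0$ such that the following holds for every
$n=p^2+pq+q^2\ge n_0$, $f=1/n$, and every multiple $L$ of $n$. Every
configuration, with any boundary twist, satisfies
\begin{equation}\label{main}
\frac HN\ \ge\ -\frac32+\frac{e_n}{2n}.
\end{equation}
Equality holds exactly for the translates of the flows $\phi_\Lambda$ with
$e_\Lambda=e_n$. Moreover $e_n=\frac{\pi}{2\sqrt3}\log n+O(1)$.
\end{theorem}

Apart from standard discrete potential theory \cite{FU,LL}, we use one
external result, the universal optimality of the triangular lattice
\cite{OAI}. We need only this case of it: if $X\subset\mathbb C$ is
periodic, with $N_v$ points per period and the same density as $\T$, then
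for every $\alpha>0$
\begin{equation}\label{UO}
F(\alpha):=\sum_{x\in X/\text{periods}}\ \sum_{y\in X\setminus x}
e^{-\alpha|x-y|^2}-N_v\sum_{v\in\T\setminus0}e^{-\alpha|v|^2}\ \ge0 .
\end{equation}

Below, $c,C>0$ are independent of $n$, $L$ and the ground state. We write
$a\preceq b$, or $a=\tO(b)$, for $|a|\le C(\log\ell)^Cb$. The norm
$\|\cdot\|$ is Euclidean, and $B(x,r)$ is a disc. In bounds on an edge
near a given vortex, $r$ is $2$ plus its distance from that vortex.

\section{Lower bound for the ground state energy}

We begin with one vortex, and then show that the vortices of a ground
state are far apart. Next we bound their Coulomb energy from below in
terms of the defects of their arrangement. Finally we show that the rest
of the energy cannot pay for these defects.

\subsection{A single vortex}

On the infinite lattice let $w_0$ minimize
$\sum_e[\frac12(Dw)^2+P(Dg_0+Dw)]$ subject to $\|Dw\|<\infty$, and let
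$\gamma$ be the minimum. By strict convexity, $Dw_0$ has the symmetries
of $\T$. Put
\[
h_0=g_0+w_0,\qquad \xi=P'(Dh_0),\qquad \phi_0=Dh_0+\xi,\qquad
\sigma=Dw_0+\xi .
\]
The Euler--Lagrange equation is $\dv\sigma=0$. So
$\dv\phi_0=2\pi\delta_0$ and $\tV'(\phi_0)=Dh_0$.

\begin{lemma}\label{L2}
$|Dw_0|+|\sigma|\le Cr^{-3}\log r$.
\end{lemma}

\pf Since $|\xi|\le C|Dh_0|^3$, $\xi$ is summable. The flow $Dw_0$ is its
convolution with second differences of $g_0$, a kernel of size
$O(r^{-2})$ whose differences are $O(r^{-3})$. Let $a(R)$ be the supremum
of $|Dw_0|$ on $r\ge R$. For $r>R/2$ we have
$|\xi|\le Cr^{-3}+Ca(R/2)|Dw_0|^2$. Splitting the convolution at $R/2$
gives $a(R)\le CR^{-2}+o(1)\,a(R/2)$, so $a(R)\le CR^{-2}$ and
$|\xi|\le Cr^{-3}$. As $\xi$ is an odd vector field, opposite edges can
be paired in the part $r\le R/2$ of the convolution. This gives
$a(R)\le CR^{-3}\log R$. \epf

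We normalize $w_0$ to vanish at infinity, so $|w_0|\le Cr^{-2}\log r$.

Call a flow on $\T$ a \emph{planar ground state} if $|\phi|\le5/4$,
$\dv\phi\in2\pi\mathbb Z$, and no finite change preserving the last
condition lowers $\sum V$. It is then also minimal for $\tV$, and it
comes from spins $z_i=e^{i\theta_i}$ at zero flux. The next lemma is a
lattice analogue of results of Sandier and Mironescu
\cite{Sandier,Mironescu}.

\begin{lemma}\label{L3}
A planar ground state has at most one charge.
\end{lemma}

\pf \emph{Step 1: cuts.} If a finite set $\Omega\subset\T$ contains a
charge, then
\begin{equation}\label{cut}
\sum_{e\in\partial\Omega}|\phi_e|\ge2\pi .
\end{equation}
Indeed, let $s_i=\mathrm{Re}(e^{-i\alpha}z_i)$, with $\alpha$ such that
no $s_i$ vanishes. Every maximal connected cluster of one sign is
infinite, since reflecting a finite one would lower the energy. A charged
hexagon has sites of both signs. So $s$ changes sign at least twice on
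the outer boundary circuit of the component of $\Omega$ containing it. A
bond carries a sign change for a set of $\alpha\in[0,\pi)$ of measure
$|\phi_e|$. Integrating over $\alpha$ gives (\ref{cut}).

\emph{Step 2: growth.} Let $\mathcal E(R)$ be the energy in $B(0,R)$, and
$\Delta=\mathcal E(2R)-\mathcal E(R)\le CR^2$. Split the annulus
$R<|x|<2R$ into $Q\le R/10$ rings of equal width, and choose one with
energy at most $C\Delta/Q$. Interpolate linearly across it from the
constant $1$ inside to $z$ outside. Then project onto the unit circle
along rays from a point $a$ with $|a|<1/2$, as in Ref.~\cite{HKL}.
Averaged over $a$, a bond on which the interpolant changes by $t$ costs
at most $Ct^2\log(2+1/t)\le C(t^2+R^{-2})\log R$. Here
$t\le|\phi|+CQ/R$. Minimality gives
$\mathcal E(R)\le C(\Delta/Q+Q)\log R$, and optimizing $Q$ gives
$\mathcal E(R)\le C(1+\sqrt\Delta)\log R$.

Put $y_k=\mathcal E(2^k)/k$. If $y_k$ ever exceeds a large constant, then
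$y_{k+1}\ge y_k+cy_k^2/k$ from then on. In that case $y_k/k$ stays
bounded, for otherwise it would grow doubly exponentially, whereas
$\mathcal E(R)\le CR^2$. So $1/y_k-1/y_{k+1}\ge c/k$, which is impossible
since $\sum1/k$ diverges. Hence $\mathcal E(R)\le C\log R$.

\emph{Step 3: the excess is bounded.} Suppose there is a charge at $0$.
Call $h_0(0)-h_0$ the level; it equals $\kappa\log|x|+\text{const}+o(1)$.
A nonempty superlevel set of $h_0$ is finite and has positive outflow of
$\phi_0$, so it contains $0$. For an interval $J\subset[0,\infty)$, let
$\tau_J(e)$ be the fraction of the level range of $e$ lying in $J$ (an
indicator if that range is a point). The coarea formula and (\ref{cut})
give
\[
\sum\tau_J|Dh_0||\phi|\ \ge\ 2\pi|J|=\sum\tau_J|Dh_0||\phi_0| .
\]
By uniform convexity,
\begin{equation}\label{Z}
Z(J):=\sum\tau_J\big[\tV(\phi)-\tV(\phi_0)\big]\ \ge\
c\sum\tau_J(|\phi|-|\phi_0|)^2 .
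\end{equation}
Let $Z_k=Z([0,k))$ and $\Delta_k=Z_{k+1}-Z_k$. Step 2 gives
$0\le Z_k\le Ck$. The energy of $\phi_0$ up to level $k$ is
$\pi k+O(1)$. We claim that for large $k$
\begin{equation}\label{rec}
Z_k\le(k/2+C)\Delta_k+C .
\end{equation}

Let $J$ be the middle nine tenths of $[k,k+1)$. If some charge has level
in $J$, apply (\ref{cut}) and Cauchy--Schwarz to disjoint rings around
it. This gives $\Delta_k\ge ck-C$, and (\ref{rec}) follows.

Otherwise the flux of $\phi$ through the levels in $J$ is a constant
$2\pi q$, with $q^2\le C(1+\Delta_k)\le Ck$ by Cauchy--Schwarz. The
inequality $\tV(\phi)\ge|qDh_0||\phi|-\tV^*(qDh_0)$ and the coarea
formula give $\Delta_k\ge0.9\pi(q^2-1)-o(1)$. Thus in all cases
$\pi(|q|-1)\le\Delta_k/2$. Let $\phi'$ be the sum of $|q|$ translates of
$\mathrm{sgn}(q)Dg_0$, evenly spaced on the circle with half the inner
radius of this annulus. Its energy up to level $k+1$ is at most
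$\pi|q|k+Cq^2$. On the annulus, $\phi-\phi'$ is divergence free with zero
flux, so it is the bond difference of a function on the honeycomb sites.
Cut that function off, using Poincar\'e's inequality. This joins $\phi'$
inside to $\phi$ outside at a cost of at most $C(1+\Delta_k)$. Minimality
gives
\begin{equation}\label{glue}
Z_k\le\pi(|q|-1)k+C(1+\Delta_k),
\end{equation}
which proves (\ref{rec}). If $Z_k>C$ for some large $k$, then (\ref{rec})
makes $Z_k$ grow like $k^2$. Hence $Z_k$ is bounded.

\emph{Step 4.} By (\ref{Z}), $\phi\to0$ at infinity, so there are
finitely many charges. Their sum $q$ has $|q|\le1$ because
$\Delta_k\to0$, and (\ref{glue}) excludes $q=0$. Changing the sign of
$\phi$ if needed, let $q=1$. Beyond all charges,
$\sum\tau_JDh_0\,(\phi-\phi_0)=0$. So there (\ref{Z}) holds with
$(\phi-\phi_0)^2$ on the right, and $\|\phi-\phi_0\|<\infty$. We can now
join $\phi_0$ inside to $\phi$ outside across a distant annulus at cost
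$o(1)$. Thus $Z\equiv0$ and $|\phi|=|\phi_0|$. A second charge at $x$
would likewise give $|\phi|=|\phi_0(\cdot-x)|$. This is impossible, as
$\phi_0$ is nonzero and decays. \epf

\subsection{Separation of the vortices}

From now on $\phi$ is a ground state on the torus, and $n$ is large. The
next proof adapts Lieb's separation argument for Coulomb gases; see
Ref.~\cite{RS}.

\begin{lemma}\label{L4}
All charges equal $+1$, and they are at least $c\ell$ apart. Every point
is within $C\ell\log\ell$ of a charge, and
$\|\phi\|_{B(z,\ell)}\le C\log\ell$ for all $z$.
\end{lemma}

\pf Let $r_0$ be the smaller of $\ell$ and the least distance between
charges. Local limits of ground states as $n\to\infty$ are planar ground
states, so $r_0\to\infty$ uniformly, by Lemma~\ref{L3}. Test
$\dv\phi=2\pi(m-f)$ with $\eta^2(h-h(z))$, where $\eta$ is a cutoff at
scale $R$. With (\ref{two}) this gives
\begin{equation}\label{cacc}
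\|\phi\|_{B(z,R)}\le C\log R\qquad(2\le R\le r_0).
\end{equation}

Fix a large $A$ and a charge $x$, of sign $s$. Let $\Gamma$ be the
Dirichlet Green's function of $B(x,Ar_0)$, normalized like $g_0$. Let
$\mathcal H$ be the harmonic extension of the boundary values of $h$. For
$z\in B(x,Ar_0/2)$,
\begin{equation}\label{rep}
h(z)=\mathcal H(z)+\sum_y(m(y)-f)\Gamma(z,y)+O(1).
\end{equation}
The error is the pairing of $\phi-Dh=O(\phi^2)$ with
$D\Gamma(z,\cdot)=O(1/(1+|\cdot-z|))$. By (\ref{cacc}) it is at most
$C\sum_kk^22^{-k}+C_A(\log r_0)^2/r_0$. So the $O(1)$ is independent of
$A$ once $n$ is large.

By (\ref{two}), the harmonic function
$\mathcal U=s(\mathcal H-h(x))+\kappa\log(Ar_0)+C$ is nonnegative. Since
$\Gamma(x,x)=\kappa\log(Ar_0)+O(1)$, taking $z=x$ in (\ref{rep}) gives
\begin{equation}\label{lieb}
\mathcal U(x)+s\sum_{y\ne x}m(y)\Gamma(x,y)=sf\sum_y\Gamma(x,y)+O(1).
\end{equation}
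Hence $\mathcal U(x)\le C_A$, and by Harnack's inequality
$\mathcal U\le C_A$ on the half disc. If the half disc contained a charge
$y$ of sign $-s$, then (\ref{rep}) would give
$s(h(y)-h(x))\le-2\kappa\log r_0+C_A$, contradicting (\ref{two}). Using
this with $2A$ in place of $A$, we see that all terms on the left of
(\ref{lieb}) are nonnegative.

The sum $f\sum_y\Gamma(x,y)$ is of order $A^2r_0^2/\ell^2$. If $r_0<\ell$,
take $x$ in a closest pair. Then (\ref{lieb}) gives
$\kappa\log A\le C+CA^2r_0^2/\ell^2$, and a large fixed $A$ gives
$r_0\ge c\ell$. If $s=-1$, (\ref{lieb}) then gives $cA^2\le C$, which is
false for large $A$.

The bound on $\|\phi\|$ follows from (\ref{cacc}). Finally, test the
divergence equation with a smooth bump on a charge-free disc of radius
$A\ell$. This gives $cA^2\le CA\log\ell$. \epf

\subsection{Coulomb energy and defects}

Let $X$ be the periodic set of vortices and $N_v=L^2/n$. \emph{In this
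subsection lengths are in units of $\ell$}, so $X$ has the density of
$\T$. Sums over $x\in X$ run over one period. Let $u$ be the periodic
solution of $-\Delta u=2\pi(\sum_{y\in X}\delta_y-2/\sqrt3)$. Define
$u_\Lambda$ similarly for any triangular lattice $\Lambda$ of unit
spacing. Write the logarithm as an integral of Gaussians, as in
Ref.~\cite{PS}. Then the excess of $\sum_{x\ne y}G_L(x-y)$ over its value
for a commensurate lattice is
\[
\cC=\int_0^\infty F(\alpha)\,\frac{d\alpha}{2\alpha}\ \ge0 .
\]

\emph{Defects.} Suppose exactly six other points of $X$ lie within $3/2$
of $x$. Let $\dev(x)$ be their largest displacement from the vertices of
the best-fitting regular unit hexagon centred at $x$, capped at $1/100$.
Otherwise set $\dev(x)=1/100$. Call $x$ \emph{regular} if
$\dev(x)<1/100$, and \emph{perfect} if $\dev(x)=0$. For regular $x$ let
$\Lambda_x\ni x$ be the lattice extending that hexagon. It is a translate
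of a commensurate lattice if $x$ is perfect.

Neighbouring perfect points have the same lattice. So if all points of
$X$ within distance $2$ of a segment starting at $x$ are perfect, then
$X=\Lambda_x$ within distance $1$ of that segment. In particular, $X$ is a
lattice if all its points are perfect.

Assume that this is not the case. Let $d(x)$ be the distance to the
imperfect points, and $\rho=\ell^{1/2}$. Call $x$ \emph{near} if
$d(x)\le\rho$, and \emph{far} otherwise. Let $I\ge1$ be the size of a
maximal $\rho$-separated set of imperfect points. By Lemma~\ref{L4},
\begin{equation}\label{count}
\#\{\text{near }x\}\le C\rho^2I,\qquad
\sum_{\rm far}d(x)^{-k}\le C_k\,\rho^{2-k}I\quad(k>2).
\end{equation}

\emph{Smoothed Voronoi cells.} Let $\Theta(t)$ be a smooth step, zero for
$t\le-c_1$, positive for $t>-c_1$ and one for $t\ge c_1$, with $c_1$
small. Let $\omega_x(p)$ be proportional to
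$\prod_{y\ne x}\Theta(|p-y|^2-|p-x|^2)$, with $\sum_x\omega_x=1$. Then
$\omega_x=1$ on a disc $B(x,c)$, and its support lies in
$B(x,C\log\ell)$. For regular $x$ the support lies in $B(x,0.7)$, and
$\omega_x$ differs by $O(\dev(x))$ from the weight of the lattice
$\Lambda_x$.

\emph{Field errors.} For regular $x$, the function
$b_x=u-u_{\Lambda_x}$ is harmonic in $B(x,0.9)$. Put
\[
\epsilon(x)=\begin{cases}
\dev(x)+\sup_{B(x,3/4)}|\nabla b_x|,& x\text{ regular},\\
1+\sup_{\mathrm{supp}\,\omega_x}|\nabla(u+\log|\cdot-x|)|,
&\text{otherwise}.\end{cases}
\]
For far $x$, the sixth derivatives of $b_x$ near $x$ are sums over the
symmetric difference $X\triangle\Lambda_x$, so they are $O(d^{-4})$. Let
$b_x^{\rm sym}$ be the average of $b_x$ over the six rotations about $x$.
It is harmonic, so its Taylor terms of degrees $1$ to $5$ vanish, and
\begin{equation}\label{sym}
|\nabla b_x^{\rm sym}(p)|\le C|p-x|^5d(x)^{-4}\qquad(|p-x|\le1).
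\end{equation}

\begin{lemma}\label{L5}
$I\preceq\ell^2\cC$ and $\sum_x\epsilon(x)^2\preceq\cC$.
\end{lemma}

\pf Put $\cC'=\cC+\ell^{-10}I$ and $M=\lceil\log^2\ell\rceil$.

\emph{Step 1: $\sum\dev^2\preceq\cC'$.} We exploit the fact that squared
distances in $\T$ are integers, which is also used in
Refs.~\cite{OAI,Cheng}. Define
\[
\Phi_1(t)=\frac{e^{-t}}{(1+t)^2}\prod_{k=1}^M
\Big(\frac{t-k}{t+k}\Big)^2,\qquad
\Phi_2(t)=\Phi_1(t)\Big(\frac{t+1}{t-1}\Big)^2
\Big(a_1+a_2\frac{t-1}{t+1}\Big),
\]
with $a_1,a_2=\tO(1)$ chosen so that $\Phi_2(1)=1$ and $\Phi_2'(1)=0$.
Then
\begin{equation}\label{Phi}
\mathrm{dist}(t,\{1,2,\dots\})^2\preceq\Phi_1(t)\quad(0\le t\le9),
\qquad
|\Phi_2(t)-1_{|t-1|\le0.1}|\preceq\Phi_1(t)\quad(t\ge0).
\end{equation}
Each factor $(t-k)/(t+k)$ has modulus at most one for
$\mathrm{Re}\,t\ge0$, and $\int|\Phi_i'(is)|\,ds\preceq1$. By Fourier
inversion and one integration by parts,
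$\Phi_i(t)=\int_1^\infty\check\Phi_i(\alpha)e^{-\alpha t}d\alpha$ with
$|\alpha\check\Phi_i|\preceq1$. Since $F\ge0$,
\[
\Big|\sum_x\Big[\sum_{y\ne x}\Phi_i(|x-y|^2)
-\sum_{v\in\T\setminus0}\Phi_i(|v|^2)\Big]\Big|
=\Big|\int\check\Phi_iF\,d\alpha\Big|\preceq\cC .
\]
For far $x$ the bracket is $\tO(e^{-d^2/2})$. The two lattice sums are
$0$ and $6$, up to $O(\ell^{-20})$. Let $N(x)$ count the $y$ with
$\big||x-y|^2-1\big|\le0.1$. From (\ref{count}) and (\ref{Phi}),
\[
\sum_{\rm near}\sum_{y\ne x}\Phi_1(|x-y|^2)\preceq\cC',\qquad
\Big|\sum_{\rm near}(N(x)-6)\Big|\preceq\cC'.
\]

Let $s(x)$ be the largest distance of $|y-y'|^2$ from the positive
integers, over distinct $y,y'\in X\cap B(x,3/2)$. Then
$\sum s^2\preceq\cC'$. If $s(x)$ is below a small constant, the
neighbours counted by $N(x)$ subtend mutual angles of at least
$\pi/3-Cs$, so $N(x)\le6$. If also $N(x)=6$, they form a hexagon that is
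regular up to $Cs$. A further point at distance about $\sqrt2$ from $x$
would lie within $0.8$ of one of them, so there is none, and
$\dev(x)\le Cs(x)$. The points where $s$ is not small number
$\tO(\cC')$, and each has $N\le C$. So the points with $N\le5$ also
number $\tO(\cC')$. This proves Step 1.

\emph{Step 2: the smoothed field.} Put $\alpha_1=(\log\ell)^{-2}$. Let a
bar denote smoothing with the Fourier multiplier $e^{-|k|^2/4\alpha_1}$.
Then
\begin{equation}\label{Psi}
u-\bar u=\sum_{y\in X}\Psi(\cdot-y)+\text{const},\qquad
\Psi(p)=\int_{\alpha_1}^\infty e^{-\alpha|p|^2}\frac{d\alpha}{2\alpha},
\end{equation}
and $\nabla\bar u_\Lambda=O(\ell^{-20})$. Let $e_0$ be the integral of
$|\nabla\bar u_\Lambda|^2$ over one cell. By Parseval's identity and
$F\ge0$,
\[
\int|\nabla\bar u|^2-N_ve_0
=2\pi\int_0^{\alpha_1/2}F\,\frac{d\alpha}{2\alpha}\le2\pi\cC .
\]
On the Voronoi hexagon $\mathcal V_x$ of a far point, (\ref{Psi}) gives
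$\nabla\bar u=\nabla\bar u_{\Lambda_x}+\nabla b_x+O(\ell^{-20}d^{-4})$.
In the cross term of the square, $b_x$ may be replaced by
$b_x^{\rm sym}$. So (\ref{sym}) gives
\[
\int_{\mathcal V_x}|\nabla\bar u|^2\ge
e_0+\tfrac12\int_{\mathcal V_x}|\nabla b_x|^2-C\ell^{-20}d^{-4}.
\]
Sum this over far $x$ and use (\ref{count}). With $\mathcal N$ the
$2\rho$-neighbourhood of the imperfect points, we get
\begin{equation}\label{field}
\int_{\mathcal N}|\nabla\bar u|^2
+\sum_{\rm far}\int_{\mathcal V_x}|\nabla b_x|^2\le C\cC'.
\end{equation}

\emph{Step 3: the grid forces a gap.} The discs $B(x,\rho/2)$ around the
$I$ chosen points are disjoint. Suppose that $\dev<1/(2\ell)$ throughout
one of them. Consecutive spokes $a,a'$ of any hexagon there then satisfy
$|a'-e^{i\pi/3}a|<1/\ell$. This difference lies in $\T/\ell$, so it
vanishes. Thus in $B(x,\rho/3)$ the set $X$ is an exact triangular
lattice, of squared spacing $n'/n$ with $n'$ an integer. As $x$ is
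imperfect, $n'\ne n$. So on $B(x,\rho/4)$ the function $\Delta\bar u$ has
one sign and size at least $c\ell^{-2}$. Gauss's law gives
\[
\int_{B(x,\rho/4)}|\nabla\bar u|^2\ge c\rho^4\ell^{-4}=c\ell^{-2}.
\]
Each disc therefore contributes at least $c\ell^{-2}$ to $\sum\dev^2$ or
to (\ref{field}). Hence $I\preceq\ell^2\cC+\ell^{-8}I$. This gives
$I\preceq\ell^2\cC$ and $\cC'\preceq\cC$.

\emph{Step 4: the bound on $\epsilon$.} For far $x$, $\nabla b_x$ is a
polynomial of degree four up to $O(d^{-4})$. So
$\epsilon^2\le C\int_{\mathcal V_x}|\nabla b_x|^2+Cd^{-8}$.

For near regular $x$, let $\delta$ be the maximum of $\dev$ on $B(x,2M)$.
Suppose $\delta\le cM^{-2}$. Walking from hexagon to hexagon turns the
frame by $O(\delta)$ per step. This matches $X$ with $\Lambda_x$ on
$B(x,M)$ up to displacements $CM^2\delta$. By (\ref{Psi}),
$|\nabla b_x|\preceq|\nabla\bar u|+\delta+\ell^{-20}$ on $B(x,0.8)$. For
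larger $\delta$ the same bound follows from separation alone, since then
$1\preceq\delta$. As $b_x$ is harmonic,
$\epsilon^2\preceq\int_{B(x,0.8)}|\nabla\bar u|^2+\delta^2+\ell^{-40}$.

For irregular $x$, use (\ref{Psi}) and the boundedness of $\Delta\bar u$
to get $\epsilon^2\preceq1+\int_{B(x,C\log\ell)}|\nabla\bar u|^2$. Now
sum over $x$, using Step 1, (\ref{count}) and (\ref{field}). \epf

\subsection{The nonlinear part of the energy}

We return to lattice units. The functions of the last subsection are
evaluated at $\cdot/\ell$, and the weights at edge midpoints; $d(x)$
remains in units of $\ell$. Let $g=\sum_{y\in X}g_L(\cdot-y)$, so that
$\dv Dg=\dv\phi$. Let $g_\Lambda$ be the same function for a commensurate
lattice. Convex duality on one cell gives
\begin{equation}\label{dual}
e_\Lambda=\tfrac12\|Dg_\Lambda\|^2-\nu_\Lambda,\qquad
\nu_\Lambda=\min_w\sum_{e\text{ in }\T/\Lambda}
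\big[\tfrac12(Dw)^2+P(Dg_\Lambda+Dw)\big].
\end{equation}
Call the minimizer $w_\Lambda$.

For all real $\phi,j,\beta$,
\[
\tV(\phi)\ge(j+\beta)\phi-\tfrac12(j+\beta)^2-P(j)-P'(j)\beta
-C(\phi^2+j^2)\beta^2 .
\]
To see this, expand $\tV$ about $\phi_1=j+P'(j)$, where its slope is $j$.
Between $\phi_1$ and $\phi$ we have $\tV''\ge\lambda$ with
$1/\lambda\le1+C(\phi^2+j^2)$. Then use
$\frac\lambda2(\phi-\phi_1)^2\ge\beta(\phi-\phi_1)-\beta^2/2\lambda$.

Take any function $w$, and for each vortex $x$ any splitting
$Dg+Dw=j+\beta$ on the support of $\omega_x$. Since $\phi-Dg$ is
orthogonal to gradients, summing the last inequality gives
\begin{align}
\sum_e\tV(\phi_e)&\ge\tfrac12\|Dg\|^2-\sum_x\nu(x),\label{low}\\
\nu(x)&=\sum_e\omega_x\big[\tfrac12(Dw)^2+P(j)+P'(j)\beta
+C(\phi^2+j^2)\beta^2\big].\nonumber
\end{align}

\begin{lemma}\label{L6}
There is $\bar\nu=\gamma+\tO(\ell^{-2})$ such that
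$\nu_\Lambda=\bar\nu+\tO(\ell^{-4})$ for every commensurate $\Lambda$.
The function $w$ and the splittings can be chosen so that
\[
\nu(x)\le\begin{cases}
\bar\nu+\tO(\ell^{-2}\epsilon+\ell^{-1}\epsilon^2+\ell^{-4}),
&x\text{ near},\\
\nu_{\Lambda_x}+\tO(\ell^{-2}\epsilon^2+\ell^{-2}d^{-4}
+\ell^{-5}d^{-3}),&x\text{ far}.
\end{cases}
\]
\end{lemma}

\pf \emph{Step 1: a model current.} Let $\chi$ be a smooth radial cutoff
at scale $\ell$, equal to one near the origin and supported where
$\omega_x=1$. Put $\hat w=\chi w_0$. The flow $\sigma$ is the bond
difference of a site function of size $O(r^{-2}\log r)$. Multiplying that
function by $\chi$ gives a divergence-free flow $\hat\sigma$. We centre
$g_0,h_0,\hat w,\hat\sigma$ at the vortex under consideration.

For a unit lattice $\Lambda\ni0$ of any orientation, symmetry gives
\[
U(p):=u_\Lambda(p)+\log|p|=\text{const}+\kappa\pi|p|^2+O(|p|^6).
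\]
Define $j_\Lambda=D(g_0+\hat w+\kappa U)$, and let $\omega$ be the weight
of $0$ in $\Lambda$. On the cell $r\le0.7\ell+2$, Lemma~\ref{L2} gives
$|j_\Lambda|\le C/r$ and $|j_\Lambda-Dh_0|\preceq r\ell^{-2}$. Since
$P''(j)\le Cj^2$, it follows that on this cell
\begin{equation}\label{res}
\|D\hat w+P'(j_\Lambda)-\hat\sigma\|\preceq\ell^{-2},\qquad
T_\Lambda:=\sum\omega\big[\tfrac12(D\hat w)^2+P(j_\Lambda)\big]
=\gamma+\tO(\ell^{-2}).
\end{equation}

\emph{Step 2: independence of orientation.} Let $j_*$ be $j_\Lambda$ with
$U$ replaced by $U_*=\kappa\pi|p|^2$. Up to a term independent of
$\Lambda$, $T_\Lambda$ equals $\sum[\omega P(j_\Lambda)-\chi P(j_*)]$.
Consider an edge with direction $\hat e$ and midpoint $\ell p$. There
$j_\Lambda=-\kappa\ell^{-1}\hat e\cdot\nabla u_\Lambda(p)
+O(r^{-3}\log r)$, and likewise for $j_*$. The difference
$j_\Lambda-j_*$ is $O(r^5\ell^{-6})$, and equals its midpoint
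approximation up to $O(r^3\ell^{-6})$. So the summand is
$\ell^{-4}\Xi_{\hat e}(p)+\tO(\ell^{-6})$, where
\[
\Xi_{\hat e}=\frac{\kappa^4}{24}\Big[\omega\,
(\hat e\cdot\nabla u_\Lambda)^4
-\chi\,\big(\hat e\cdot\nabla(U_*-\log|p|)\big)^4\Big].
\]
This function has compact support, is $O(|p|^2)$ at the origin, and has
bounded second derivatives. By the midpoint rule the sum is
$\frac2{\sqrt3}\ell^{-2}\sum_{\hat e}\int\Xi_{\hat e}+\tO(\ell^{-4})$.
The three edge directions satisfy
$\sum_{\hat e}(\hat e\cdot v)^4=\frac98|v|^4$, so the leading term does
not depend on the orientation. Taking $\bar\nu$ to be $T_\Lambda$ for one
orientation, we have $T_\Lambda=\bar\nu+\tO(\ell^{-4})$ for all of them.

\emph{Step 3: commensurate lattices.} Try
$\tilde w=\sum_{y\in\Lambda}\hat w(\cdot-y)$ in (\ref{dual}). By
(\ref{gL}), $Dg_\Lambda+D\tilde w=j_\Lambda+O(\ell^{-5})$ on the cell. So
the functional has the value $T_\Lambda+O(\ell^{-5})$. As $\hat\sigma$ is
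orthogonal to gradients, (\ref{res}) bounds its derivative in a direction
$v$ by $\tO(\ell^{-2})\|Dv\|$. Let $v_\Lambda=w_\Lambda-\tilde w$, with
mean zero. Uniform convexity and Poincar\'e's inequality give, per cell,
\begin{equation}\label{v}
\|Dv_\Lambda\|\preceq\ell^{-2},\qquad\|v_\Lambda\|\preceq\ell^{-1},
\qquad\nu_\Lambda=\bar\nu+\tO(\ell^{-4}).
\end{equation}

\emph{Step 4: the choice of $w$.} Let $\zeta$ be a cutoff with
$|D\zeta|\le C/\ell$. It vanishes within $\rho\ell/2$ of the imperfect
points, and equals one beyond distance $(\rho-2)\ell$. On its support $X$
is locally a translate of a commensurate lattice; let $v$ be the
corresponding translate of $v_\Lambda$. Set
\[
w=\sum_{y\in X}\hat w(\cdot-y)+\zeta v .
\]
By (\ref{v}), $\|D(\zeta v)\|\preceq\ell^{-2}$ on each cell. In all three
cases below $|j|\le C/r$. Hence $\sum\omega_x|P'(j)|\le C$ and, by
Lemma~\ref{L4}, $\sum\omega_x(\phi^2+j^2)\preceq1$.

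\emph{Irregular $x$.} Here $\zeta=0$. Take $j=D(g_0+\hat w)$. Then
$|\beta|\le C\epsilon/\ell$ by (\ref{gL}), and
$\nu(x)\le\gamma+\tO(\ell^{-2}+\ell^{-1}\epsilon+\ell^{-2}\epsilon^2)$.
This suffices, because $\epsilon\ge1$.

\emph{Near regular $x$.} Take $j=j_{\Lambda_x}$, so that
$\beta=\kappa Db_x+D(\zeta v)+O(\ell^{-5})$. The weight $\omega_x$
differs from the lattice weight only where $r\ge c\ell$. So the terms
$\frac12(D\hat w)^2+P(j)$ contribute $T_{\Lambda_x}+O(\ell^{-2}\dev)$.
The terms linear in $D(\zeta v)$ are
$\sum\omega_x(D\hat w+P'(j))D(\zeta v)$. We may subtract $\hat\sigma$
from the bracket, so they are $\tO(\ell^{-4})$ by (\ref{res}).

In $\sum\omega_xP'(j)Db_x$, passing to the lattice weight costs
$O(\ell^{-2}\epsilon^2)$. The linear Taylor term of $b_x$ then drops out
by inversion symmetry about $x$. The rest of $Db_x$ is
$O(\epsilon r\ell^{-2})$, and contributes $\tO(\ell^{-2}\epsilon)$. The
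quadratic terms are $\tO(\ell^{-2}\epsilon^2+\ell^{-4})$.

\emph{Far $x$.} Here $w=w_{\Lambda_x}$ on the support of $\omega_x$. Take
$j=D(g_{\Lambda_x}+w_{\Lambda_x})$. The terms $\frac12(Dw)^2+P(j)$ then
contribute exactly $\nu_{\Lambda_x}$, since the translates of $\omega_x$
by that lattice sum to one. By (\ref{gL}),
$\beta=\kappa Db_x+O(\ell^{-5}d^{-3})$. Both $j$ and $\omega_x$ are
invariant under the six rotations about $x$. So $b_x$ may be replaced by
$b_x^{\rm sym}$ in the linear term, which by (\ref{sym}) is
$O(\ell^{-2}d^{-4}+\ell^{-5}d^{-3})$. The quadratic term is
$\tO(\ell^{-2}\epsilon^2+\ell^{-10}d^{-6})$. \epf

\subsection{Proof of Theorem \ref{T}}

Put $\mathcal K(x)=\sum_{y\in X\setminus x}K(x-y)$, and let
$\mathcal K_\Lambda$ be its value for a commensurate lattice. Both are
$O(\ell^{-4})$. By (\ref{gL}) and (\ref{dual}) there is a constant $E_0$,
depending only on $n$ and $L$, such that
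\begin{equation}\label{split}
\tfrac12\|Dg\|^2=N_vE_0+\pi\kappa\,\cC+\pi\sum_x\mathcal K(x),\qquad
e_\Lambda=E_0+\pi\mathcal K_\Lambda-\nu_\Lambda .
\end{equation}

Suppose that the ground state has an imperfect vortex. We first show that
\begin{equation}\label{KK}
\sum_{\rm far}|\mathcal K(x)-\mathcal K_{\Lambda_x}|
\le C\ell^{-4}\rho^2I .
\end{equation}
In units of $\ell$, if $y\in X\triangle\Lambda_x$, then the segment from
$x$ to $y$ passes within distance $2$ of an imperfect point $z$. Fix $z$,
and fix $x$ at distance $a$ from it. The possible $y$ lie in a cone of
opening $C/a$, at distance at least $a-2$ from $x$. So
$\sum|x-y|^{-4}\le Ca^{-3}$. This is summable over $x$, and there are at
most $C\rho^2I$ points $z$. This proves (\ref{KK}).

Now combine (\ref{low}), (\ref{split}), (\ref{KK}) and Lemma~\ref{L6}. Up
to the stated errors, each far vortex contributes
$e_{\Lambda_x}\ge e_n$, and each near vortex contributes
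$E_0-\bar\nu=e_n+\tO(\ell^{-4})$. With (\ref{count}) and $\rho^2=\ell$,
\[
\sum_e\tV(\phi_e)-N_ve_n\ \ge\ \pi\kappa\,\cC
-\tO\Big(\ell^{-2}\sum_{\rm near}\epsilon+\ell^{-1}\sum_x\epsilon^2
+\ell^{-3}I\Big).
\]
By Lemma~\ref{L5} there are $\tO(\ell^3\cC)$ near vortices. So
$\sum_{\rm near}\epsilon\preceq\ell^{3/2}\cC$ by Cauchy--Schwarz, and
\[
\sum_e\tV(\phi_e)-N_ve_n\ \ge\ \big(\pi\kappa-\tO(\ell^{-1/2})\big)\cC .
\]
The left side is at most zero, since each $\phi_\Lambda$ is a competitor.
For large $n$ this forces $\cC=0$. Lemma~\ref{L5} then gives $I=0$, a
contradiction.

So $X$ is a translate of a commensurate lattice $\Lambda$. For given
charges the energy $\sum\tV$ is strictly convex. Its minimizer is
therefore unique, hence periodic, hence the translate of $\phi_\Lambda$.
Minimality requires $e_\Lambda=e_n$, and conversely every such flow has
the minimum energy. Since $N_v/N=1/(2n)$, this proves (\ref{main}) with
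its cases of equality. Finally,
$\frac12\|Dg_\Lambda\|^2=\pi\kappa\log\ell+O(1)$ per cell by (\ref{gL}),
and $\nu_\Lambda=O(1)$. This gives the stated form of $e_n$. \epf

\section{Conclusion}

For all large $n=p^2+pq+q^2$, the ground state energy per site of the
honeycomb model at $f=1/n$ is exactly
\[
\frac EN=-\frac32+\frac{e_n}{2n}
=-\frac32+\frac{\pi}{4\sqrt3}\,\frac{\log n}{n}+O(1/n),
\]
and the vortices form a perfect triangular lattice. If $n$ is prime, or a
power of $3$ or $4$, the commensurate lattices are all equivalent under
reflection. The ground state flow is then unique up to lattice
symmetries.

For comparison, a smooth trial vector supported in a disc of radius
$\ell$, in a gauge with $|A|\le C/\ell$ there, gives
$\lambda_{\max}\ge3-C/n$. So the eigenvalue bound of Ref.~\cite{Azizi} is
at most $-3/2+C/n$, and it misses the leading term of the frustration
energy.

The theorem relies on (\ref{UO}), taken from the preprint \cite{OAI}. The
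threshold $n_0$ is not explicit, because Lemma~\ref{L4} uses compactness.
The proof does not cover the square or triangular optical lattices, for
which the argument of Lemma~\ref{L1} gives no convexity.

\end{document}
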